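\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newenvironment{proof}{\noindent{\bf Proof.~}}{\hfill$\square$\medskip}
\newenvironment{numitem}{\refstepcounter{equation}\begin{itemize}%
\item[(\theequation)]}{\end{itemize}}
\def\Zset{{\mathbb Z}}
\def\Kscr{\mathcal{K}}
\def\bfc{{\bf c}}

\begin{document}

\begin{center}
{\large\bf A short proof that the crossing model\\
generates the regular $A_n$-crystals}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract.} Danilov, Karzanov and Koshevoy showed that the graphs produced
by their {\em crossing model} are exactly the regular $A_n$-crystals, i.e., the
connected edge-colored digraphs, not assumed to be finite, that obey
Stembridge's local axioms of type $A_n$. We give a short proof of both
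inclusions, starting from the definitions.

A max-plus recursion reduces the moves of the model to operators on
Gelfand--Tsetlin patterns, and the axioms are then read off from the positions
of maxima in two interleaved sequences. The converse is proved without
classifying the $A_2$-crystals.
\end{quote}

\section{Introduction}\label{sec:intr}

Kashiwara~\cite{Kas} attached to an irreducible highest weight integrable module
over a quantum enveloping algebra a directed graph with colored edges, its {\em
crystal}. For $U_q(sl_{n+1})$ these graphs can be built from Young
tableaux~\cite{KN}, from Littelmann's paths~\cite{Lit95}, or from
Gelfand--Tsetlin patterns~\cite{GT,Lit98}. Stembridge~\cite{Ste} found local
axioms that single out the crystals of simply-laced type among the graphs having
a source. As in~\cite{DKK}, a connected graph obeying these axioms for type
$A_n$ will be called a {\em regular $A_n$-crystal}, or an {\em RAN-crystal}.
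Neither finiteness nor the existence of a source is part of this definition.

The {\em crossing model} of Danilov, Karzanov and Koshevoy~\cite{DKK} assigns to
each $\bfc\in\Zset_+^n$ a graph $\Kscr(\bfc)$, whose vertices are the so-called
feasible functions and whose edges are moves between them. The main theorem
of~\cite{DKK} (Theorems~5.1 and~5.2 there) says that these graphs are precisely
the RAN-crystals. It underlies the structural results of~\cite{DKK,DKK12}.

In the original proof, a case analysis shows that moves preserve feasibility,
and the axioms are checked by following two systems of nested intervals through
sequences of moves. The classification of $A_2$-crystals in~\cite{DKK07} and its
consequences supply the existence of a source and one half of the degree four
axiom. Finally, Stembridge's uniqueness theorem is invoked. Nowadays the check
of the axioms could be replaced by citations. The crystal on patterns is
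isomorphic to the one on tableaux~\cite{HK}, and the latter obeys the axioms,
either by~\cite{KN,Ste}, which goes through representation theory and the path
model, or by the tensor product theorem in~\cite[Ch.~4]{BS}. This transfers that
part of the work elsewhere, and it settles neither the feasibility of moves nor
the existence of a source.

The proof given here uses no outside results. It rests on three observations.

(i) Partial sums of a feasible function satisfy a two-term max-plus recursion.
Applying it twice shows that moves preserve feasibility.

(ii) When two neighboring levels of a pattern are placed on one line, both
colors obey the same update rule. The degree four axiom then has only one case,
which fits in a six-line table, and its backward half is the mirror image of
the forward half.

(iii) The only fact on $A_2$-crystals needed to find a vertex without incoming
edges follows from the axiom on commuting squares. After that, one induction
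identifies the crystal. It needs neither a grading nor a separate proof that the
vertex found is a source.

Several ingredients are borrowed, although all are proved below. The bijection
with patterns and the order of operators in Proposition~\ref{pr:start} come
from~\cite{DKK}. The induction in Proposition~\ref{pr:unique} is a variant of
Stembridge's~\cite[Proposition~1.4]{Ste}; see also~\cite[Sec.~3]{Tsu}. Describing
crystal operators by first and last maxima of partial sums is standard. Our sums
are those of Hartwig and Kingston~\cite{HK}, and they are a version of the linear
forms of Nakashima and Zelevinsky~\cite{NZ}, whose relation to patterns is
treated in~\cite{Han}. Observation~(i) is in the spirit of the matrix description
of geometric crystals~\cite{BK,BFPS}.

Section~\ref{sec:ax} lists the axioms and carries out~(iii).
Section~\ref{sec:model} recalls the feasible functions and derives the
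recursion, and Section~\ref{sec:moves} translates the moves into operators on
patterns. In Section~\ref{sec:main} we verify the axioms for the model and
conclude with the main result, Theorem~\ref{tm:main}.

\section{Axioms of RAN-crystals and two consequences}\label{sec:ax}

Let $K$ be a nonempty, weakly connected, possibly infinite digraph whose edges
have colors $1,\ldots,n$. Colors $i,j$ are {\em neighboring} if $|i-j|=1$.
Isomorphisms are required to preserve colors.

\subsection{Axioms}

We use the form of the axioms adopted in~\cite{DKK}: $K$ is an RAN-crystal if it
satisfies (A1)--(A5) below.
\begin{itemize}
\item[(A1)] For each $i$, the $i$-edges form vertex-disjoint finite directed
paths.
\end{itemize}
Write $v=F_iu$ if $(u,v)$ is an $i$-edge. Let $h_i(v)$ and $t_i(v)$ be the
numbers of times that $F_i$ and $F_i^{-1}$, respectively, can be applied in
succession to $v$. An equality between operator expressions includes the claim
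that both sides are defined.
\begin{itemize}
\item[(A2)] Let $(u,v)$ be an $i$-edge. If $|i-j|\ge2$, then $h_j(v)=h_j(u)$ and
$t_j(v)=t_j(u)$. If $|i-j|=1$, then the {\em label} $\ell:=h_j(v)-h_j(u)$ of the
edge is 0 or 1, and $t_j(v)-t_j(u)=\ell-1$; moreover, these labels do not
decrease along an $i$-path.
\end{itemize}
Labels always refer to the pair of neighboring colors $i,j$ under discussion.
The next two axioms concern such a pair.
\begin{itemize}
\item[(A3)] (a) If an $i$-edge and a $j$-edge leave $u$ and one has label 0,
then the other has label 1, and $F_iF_ju=F_jF_iu$.

(b) If an $i$-edge and a $j$-edge enter $v$ and one has label 1, then the other
has label 0, and $F_i^{-1}F_j^{-1}v=F_j^{-1}F_i^{-1}v$.

\item[(A4)] (a) If an $i$-edge and a $j$-edge leave $u$ and both have label 1,
then $F_iF_j^2F_iu=F_jF_i^2F_ju$.

(b) If an $i$-edge and a $j$-edge enter $v$ and both have label 0, then
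$F_i^{-1}F_j^{-2}F_i^{-1}v=F_j^{-1}F_i^{-2}F_j^{-1}v$.

\item[(A5)] If $|i-j|\ge2$, then each of $F_i^{\pm1}$ commutes with each of
$F_j^{\pm1}$ wherever both act.
\end{itemize}

Reversing all edges interchanges $h$ with $t$, label 0 with label 1, and parts
(a) with parts (b). Hence the reverse of an RAN-crystal is an RAN-crystal. Also,
\begin{numitem}\label{eq:square}
in a {\em square} $v=F_iF_ju=F_jF_iu$ with $|i-j|=1$, opposite edges have equal
labels,
\end{numitem}
because $h_j(v)-h_j(F_ju)=(h_j(F_iu)-1)-(h_j(u)-1)$.

\subsection{A zero-indegree vertex}

Let $K$ be an RAN-crystal, and put $H_iv:=F_i^{h_i(v)}v$. We claim that
\begin{numitem}\label{eq:HH}
if $|i-j|=1$ and $h_i(v)=0$, then $h_j(H_iH_jv)=0$.
\end{numitem}
Call a vertex $u$ {\em flat} if all edges of the $i$-path from $u$ to $H_iu$
have label 0. The vertex $v$ is flat. It suffices to show that $F_j$ preserves
flatness, for then $H_jv$ is flat and $h_j(H_iH_jv)=h_j(H_jv)=0$.

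Let $u$ be flat and $u'=F_ju$. We use induction on $h_i(u)$, and may assume that
there is an $i$-edge $e=(u',w)$. If $e$ had label 1, then $t_j(w)=t_j(u')>0$, and
(A3)(b) at $w$ would give a square in which the edge opposite to $e$ leaves $u$.
By~\eqref{eq:square} this contradicts the flatness of $u$. So $e$ has label 0.
If $h_i(u)=0$, then $h_i(u')\le1$ and we are done. Otherwise (A3)(a) gives
$w=F_j(F_iu)$, so $w$ is flat by induction, and hence so is $u'$. This
proves~\eqref{eq:HH}.

\begin{prop}\label{pr:start}
Every RAN-crystal has a zero-indegree vertex.
\end{prop}
\begin{proof}
After reversing the edges, we need a vertex at which $h_1,\ldots,h_n$ vanish.
Suppose that $h_1,\ldots,h_{m-1}$ vanish at $u$, where $1\le m\le n$. Put
$u_{m+1}:=u$ and $u_k:=H_ku_{k+1}$ for $k=m,\ldots,1$. We show by descending
induction on $k$ that
\[
h_l(u_k)=0\qquad\mbox{for all $l\le m$ with $l\ne k-1$.}
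\]
For $k=m+1$ this is the assumption. Let $k\le m$. The case $l=k$ is clear, and
the case $|l-k|\ge2$ is inherited from $u_{k+1}$ by (A2). The case $l=k+1$
is~\eqref{eq:HH} with $(i,j,v)=(k,k+1,u_{k+2})$. Thus $h_1,\ldots,h_m$ vanish at
$u_1$, and induction on $m$ finishes the proof.
\end{proof}

\subsection{Uniqueness}

If edges of colors $i\ne j$ leave a vertex $z$, then the axioms provide a
relation $F_iAz=F_jBz$. Here $(A,B)=(F_j^2F_i,F_i^2F_j)$ if the colors are
neighboring and both edges have label 1, and $(A,B)=(F_j,F_i)$ otherwise. Call
$F_iAz$ the {\em $ij$-apex} of $z$. Then
\begin{numitem}\label{eq:apex}
a vertex $v$ entered by edges of colors $i\ne j$ is the $ij$-apex of some $z$.
\end{numitem}
For $|i-j|\ge2$ this is (A5). Let $|i-j|=1$. If one of the entering edges has
label 1, use (A3)(b) and~\eqref{eq:square}. If both have label 0, then (A4)(b)
gives $z$ with $v=F_iF_j^2F_iz=F_jF_i^2F_jz$, and we must check that both edges
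leaving $z$ have label 1. If not, (A3)(a) gives a vertex $y=F_iF_jz=F_jF_iz$, and
$v=F_iF_jy=F_jF_iy$. By~\eqref{eq:square} both edges leaving $y$ have label 0,
which (A3)(a) forbids.

\begin{prop}\label{pr:unique}
Let $s,s'$ be zero-indegree vertices of RAN-crystals $K,K'$, and let
$h_i(s)=h_i(s')$ for all $i$. Then $K$ and $K'$ are isomorphic.
\end{prop}
\begin{proof}
Let $R_k$ be the set of pairs $(Ws,Ws')$, where $W$ is a product of $k$
operators from $\{F_1,\ldots,F_n\}$ that acts at both $s$ and $s'$. We prove by
induction on $k$ that
\begin{numitem}\label{eq:back}
if $(v,v')\in R_k$ and $F_j^{-1}$ acts at one of $v,v'$, then it acts at both,
and $(F_j^{-1}v,F_j^{-1}v')\in R_{k-1}$.
\end{numitem}
Once this is known up to $k$, the two members of a pair in $R_k$ have equal
$t_j$ for all $j$. They then have equal $h_j$ as well, since by (A2) the change
of $h_j-t_j$ along an edge depends only on $j$ and the color of the edge.

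For $k=0$ there is nothing to prove. Let $(v,v')=(F_iu,F_iu')$ with
$(u,u')\in R_{k-1}$. We may assume that $j\ne i$ and, by symmetry, that
$F_j^{-1}$ acts at $v$. Write $v=F_iAz=F_jBz$ as in~\eqref{eq:apex}, so that
$u=Az$. By induction $z':=A^{-1}u'$ exists and $(z,z')\in R_m$, where $m$ is
$k-2$ or $k-4$. Hence $F_i$ and $F_j$ act at $z'$, and the pairs $(F_iz,F_iz')$
and $(F_jz,F_jz')$ lie in $R_{m+1}$. As $m+1<k$, the values of $h_i,h_j$ agree
within each of these three pairs. So, for neighboring $i,j$, the edges leaving
$z'$ have the same labels as those leaving $z$. In every case the same $A,B$
serve for $z'$. Thus $v'=F_iAz'=F_jBz'$ and $(Bz,Bz')\in R_{k-1}$,
proving~\eqref{eq:back}.

Consequently, each $F_j^{\pm1}$ acts at both members of a pair in
$R:=\bigcup_kR_k$ or at neither, and it keeps the pair in $R$. By connectedness,
every vertex of $K$ and of $K'$ occurs in a pair. If $(Ws,v'')\in R$, then
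$(s,W^{-1}v'')\in R$. Since no edge enters $s$, this pair is $(s,s')$, whence
$v''=Ws'$. So each vertex of $K$ has only one partner, and the same holds for
$K'$. Therefore $R$ is the graph of an isomorphism.
\end{proof}

\section{Feasible functions of the crossing model}\label{sec:model}

Fix $\bfc=(c_1,\ldots,c_n)\in\Zset_+^n$. The coordinates of a vector
$u\in\Zset^n$ are denoted by $u^k$ and their sum by $|u|$. Vectors are compared
coordinatewise.

\subsection{The supporting graph and feasibility}

The {\em supporting graph} $G$ of~\cite{DKK} has {\em nodes} $v_i^k(j)$, where
$1\le j\le i\le n$ and $i-j<k\le n-j+1$. The nodes with given $i,j$, ordered by
$k$, form the {\em multinode} $V_i(j)$ of {\em level} $i$. The edges of $G$ are
the pairs $(v_{i+1}^k(j),v_i^k(j))$ and $(v_i^k(j),v_{i+1}^k(j+1))$ in which both
ends are nodes; they are called the {\em SW-edge} and the {\em SE-edge} of
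$v_i^k(j)$. In each multinode, only the first node lacks an SW-edge and only the
last lacks an SE-edge.

For an integer function $f$ on the nodes, an edge is {\em tight} if $f$ is equal
at its ends. The function is {\em feasible} if
\begin{numitem}\label{eq:feas}
(i) $f(u)\ge f(v)$ for every edge $(u,v)$;

(ii) $0\le f(v_i^k(j))\le c_k$ for every node;

(iii) in every multinode there is a node such that the SE-edges of all earlier
nodes and the SW-edges of all later nodes are tight.
\end{numitem}
The first node of a multinode with the property in (iii) is its {\em
switch-node}.

We record $f$ by vectors $f_{i,j}\in\Zset^n$, for $0\le i\le n+1$ and
$0\le j\le i+1$. Put $f_{i,j}^k:=f(v_i^k(j))$ if this node exists. Otherwise put
$f_{i,j}^k:=c_k$ if $j=0$ or $k\le i-j$, and $f_{i,j}^k:=0$ in the remaining
cases. (This is the extension of $f$ to extra nodes used in~\cite{DKK}.) The
{\em border} vectors do not depend on $f$:
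\begin{equation}\label{eq:border}
f_{i,0}=\bfc,\quad f_{i,i+1}=0,\quad
f_{n+1,j}=(c_1,\ldots,c_{n+1-j},0,\ldots,0)\ \ (1\le j\le n+1).
\end{equation}

\subsection{Staircases and patterns}

For $a\le b$ in $\Zset^n$, the {\em staircase} $S(a,b)$ is the path of unit steps
from $a$ to $b$ that first raises coordinate $n$ to its final value, then
coordinate $n-1$, and so on. Its points are the integer vectors $u$ with
$a\le u\le b$ such that, for some $k$, we have $u^l=a^l$ for $l<k$ and $u^l=b^l$
for $l>k$. Each integer from $|a|$ to $|b|$ equals $|u|$ for exactly one such
point. In these terms,
\begin{numitem}\label{eq:stair}
$f$ is feasible if and only if $f_{i,j}\in S(f_{i+1,j+1},f_{i+1,j})$ for all
$1\le j\le i\le n$.
\end{numitem}
Indeed, a coordinate having no node in $V_i(j)$ is the same in all three vectors.
In the other coordinates, $f_{i+1,j+1}\le f_{i,j}\le f_{i+1,j}$
expresses~\eqref{eq:feas}(i), together with the upper bound in (ii) at the first
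node and the lower bound at the last. These inequalities imply all of (ii), by
descending induction on $i$. The remaining condition for lying on the staircase
is (iii).

A {\em pattern} is an integer array $x=(x_{i,j})$, with the same range of
indices, whose border entries are the coordinate sums of the
vectors~\eqref{eq:border} and which satisfies
\begin{equation}\label{eq:GT}
x_{i+1,j+1}\le x_{i,j}\le x_{i+1,j}
\end{equation}
for $1\le j\le i\le n$. All its entries lie between 0 and $|\bfc|$,
so~\eqref{eq:GT} holds for $j=0$ and $j=i+1$ too ($0\le i\le n$).

\begin{prop}\label{pr:bij}
The rule $x_{i,j}:=|f_{i,j}|$ is a bijection from feasible functions to
patterns.
\end{prop}
\begin{proof}
By~\eqref{eq:stair}, a feasible function gives a pattern. Conversely, given $x$,
we recover the levels $i=n,\ldots,1$ in turn: $f_{i,j}$ has to be the point of
$S(f_{i+1,j+1},f_{i+1,j})$ with sum $x_{i,j}$. This point exists
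by~\eqref{eq:GT}, and it inherits the prescribed coordinates outside $V_i(j)$
from the ends of the staircase. Since $f_{i,j+1}\le f_{i+1,j+1}\le f_{i,j}$, the
staircases needed for level $i-1$ are defined.
\end{proof}

Fix $k$, and let $y_{i,j}:=f_{i,j}^1+\ldots+f_{i,j}^k$ for a feasible $f$. If
$u\in S(a,b)$, then the sums $\sum_{l\le k}(u^l-a^l)$ and $\sum_{l>k}(b^l-u^l)$
are nonnegative and at least one of them is zero. By~\eqref{eq:stair} this gives
the recursion
\begin{equation}\label{eq:max}
y_{i,j}=\max\{y_{i+1,j+1},\ y_{i+1,j}+x_{i,j}-x_{i+1,j}\}
\qquad(1\le j\le i\le n).
\end{equation}

\section{Moves in terms of patterns}\label{sec:moves}

We first recall the moves of~\cite{DKK}. Let $f$ be feasible, with pattern $x$,
and fix a level $i\in\{1,\ldots,n\}$. Its {\em slacks} are
$\epsilon(j):=x_{i-1,j-1}-x_{i,j}$ for $1\le j\le i+1$, and
$\delta(j):=x_{i,j}-x_{i+1,j+1}$ for $0\le j\le i$. With
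$\pi(p,q):=\sum_{r=p+1}^q(\epsilon(r)-\delta(r-1))$, the {\em residual slacks}
are
\[
\tilde\epsilon(j):=\max\{0,\min_{0\le p<j}\pi(p,j)\},\qquad
\tilde\delta(j):=\max\{0,\min_{j<q\le i+1}(-\pi(j,q))\}.
\]
Consider the least $j\in\{1,\ldots,i\}$ such that
\begin{equation}\label{eq:active}
\tilde\delta(r)=0\ \mbox{ for all $r<j$},\qquad
\tilde\epsilon(r)=0\ \mbox{ for all $r>j$}.
\end{equation}
The {\em move} $\phi_i$ acts at $f$ if $\tilde\epsilon(j)>0$, and it then adds 1
to $f$ at the switch-node of $V_i(j)$. The graph $\Kscr(\bfc)$ has the feasible
functions as vertices and the pairs $(f,\phi_if)$ as $i$-edges. The existence of
$j$ and the feasibility of $\phi_if$ are shown in Proposition~\ref{pr:move}.

Call the pairs $(i,j)$ with $1\le i\le n$ and $0\le j\le i+1$ {\em sites}. The
sites $(i,0)$ and $(i,i+1)$ are the left and right {\em ends} of level $i$, and
the others are {\em inner}. Place $(i,j)$ at the point $2j-i$ of the real line.
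The words {\em before}, {\em after}, {\em first}, {\em last} and the sign $\prec$
refer to this placement. The sites of two neighboring levels alternate, and an
inner site of one lies strictly between the ends of the other.

The {\em potential} $\sigma$ of a pattern $x$ is defined on sites by
$\sigma(i,0):=0$ and
\begin{equation}\label{eq:sigma}
\sigma(i,j+1)-\sigma(i,j):=x_{i-1,j}+x_{i+1,j+1}-x_{i,j}-x_{i,j+1}.
\end{equation}
Thus $\pi(p,q)=\sigma(i,q)-\sigma(i,p)$. Directly from~\eqref{eq:sigma} we get
the update rule:
\begin{numitem}\label{eq:rule}
adding 1 to $x$ at an inner site $p$ changes $\sigma$ by $-1$ at $p$, by $-2$
after $p$ in the same level, by $+1$ after $p$ in the neighboring levels, and by
0 elsewhere.
\end{numitem}

Let $M_i$ be the maximum of $\sigma$ on level $i$, and call the sites of this
level where it is attained {\em peaks}. By~\eqref{eq:GT}, the
difference~\eqref{eq:sigma} is nonnegative for $j=0$ and nonpositive for $j=i$.
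So the first peak is never the right end, and the last peak is never the left
end. Define two partial operators: $\Phi_i$ adds 1 to $x$ at the first peak of
level $i$, unless this is the left end; $\Psi_i$ subtracts 1 at the last peak,
unless this is the right end.

Both produce patterns. Indeed, the entries $x_{i-1,j}$ and $x_{i+1,j+1}$ are the
two upper bounds on $x_{i,j+1}$ in~\eqref{eq:GT}, and also the two lower bounds
on $x_{i,j}$. If $(i,j+1)$ is the first peak, then~\eqref{eq:sigma} is positive,
which forces both entries to exceed $x_{i,j+1}$. If $(i,j)$ is the last peak,
then~\eqref{eq:sigma} is negative, which forces both to be less than $x_{i,j}$.

By~\eqref{eq:rule}, $\Phi_i$ lowers $M_i$ by 1 and turns the first peak into the
last one, while $\Psi_i$ raises $M_i$ by 1 and turns the last peak into the first
one. Hence $\Psi_i=\Phi_i^{-1}$. Since $\Psi_i$ raises $\sigma(i,i+1)$ by 2, the
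numbers of times that $\Phi_i$ and $\Psi_i$ can be applied to $x$ are
\begin{equation}\label{eq:ht}
h_i(x)=M_i\qquad\mbox{and}\qquad t_i(x)=M_i-\sigma(i,i+1).
\end{equation}

\begin{prop}\label{pr:move}
Let $f$ be feasible, with pattern $x$. Then $\phi_i$ acts at $f$ if and only if
$\Phi_i$ acts at $x$, and in this case $\phi_if$ is the feasible function with
pattern $\Phi_ix$.
\end{prop}
\begin{proof}
Let $(i,p)$ and $(i,q)$ be the first and last peaks of level $i$. We have
$\tilde\epsilon(r)>0$ exactly when $\sigma(i,r)$ exceeds all earlier values in
the level, and $\tilde\delta(r)>0$ exactly when it exceeds all later ones.
So~\eqref{eq:active} says that $p\le j\le q$. As $p\le i$ and $q\ge1$, the chosen
$j$ is $\max\{p,1\}$, and $\tilde\epsilon(j)>0$ if and only if $p\ge1$. This
proves the first claim.

Let $p\ge1$, and let $f'$ be the feasible function with pattern $\Phi_ix$. By the
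construction in Proposition~\ref{pr:bij}, $f'$ agrees with $f$ on the levels
$\ge i$, except that $f'_{i,p}$ is the successor of $f_{i,p}$ on its staircase.
This step raises the largest coordinate $k$ with $f^k_{i,p}<f^k_{i+1,p}$. The
node $v_i^k(p)$ has the property in~\eqref{eq:feas}(iii) and no earlier node
does, so it is the switch-node.

It remains to show that $f'=f$ on level $i-1$, for then the construction gives
the same result on all levels $<i$. For $1\le j<i$, two applications
of~\eqref{eq:max} yield
\[
y_{i-1,j}=\max\bigl\{y_{i+1,j+2},\ \ y_{i+1,j+1}+\max\{\alpha_j,\beta_j\},\ \
y_{i+1,j}+x_{i-1,j}-x_{i+1,j}\bigr\},
\]
where $\alpha_j:=x_{i,j+1}-x_{i+1,j+1}$ and $\beta_j:=x_{i-1,j}-x_{i,j}$. In
passing from $f$ to $f'$, the only changes on the right are that $\alpha_{p-1}$
grows by 1 and $\beta_p$ drops by 1. But
$\beta_j-\alpha_j=\sigma(i,j+1)-\sigma(i,j)$ and $(i,p)$ is the first peak, so
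$\alpha_{p-1}<\beta_{p-1}$ and $\beta_p\le\alpha_p$. Hence no $y_{i-1,j}$
changes. This holds for partial sums of every length, so
$f'_{i-1,j}=f_{i-1,j}$.
\end{proof}

\section{The equivalence of the model and the axioms}\label{sec:main}

By Propositions~\ref{pr:bij} and~\ref{pr:move}, we may regard $\Kscr(\bfc)$ as
the graph on patterns in which $F_i=\Phi_i$ and $F_i^{-1}=\Psi_i$. A {\em source}
of a digraph is a vertex at which all maximal paths begin.

\begin{theorem}\label{tm:model}
The graph $\Kscr(\bfc)$ is a finite RAN-crystal. The zero function is its source,
and $h_i=c_i$ at this vertex for all $i$.
\end{theorem}
\begin{proof}
Axiom (A1) holds because $\Psi_i=\Phi_i^{-1}$ and the numbers~\eqref{eq:ht} are
finite. If $|i-j|\ge2$, a change in level $i$ does not affect the potential in
level $j$. This gives (A5), and (A2) for such colors. From now on $i,j$ are
neighboring levels, $x$ is a pattern, and $p$ and $q$ denote the first peaks of
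$x$ in levels $i$ and $j$, respectively.

\medskip
\noindent{\bf Verification of (A2).} Suppose that $F_i$ acts at $x$. It raises
$\sigma$ by 1 at the sites of level $j$ after $p$, the right end among them.
By~\eqref{eq:ht}, $h_j$ grows by some $\ell\in\{0,1\}$ and $t_j$ changes by
$\ell-1$, where
\begin{numitem}\label{eq:label}
the label $\ell$ of $(x,F_ix)$ is 1 if and only if level $j$ has a peak after
$p$.
\end{numitem}
Such a peak remains a peak in $F_ix$. So does $p$, and hence the next $i$-move,
if any, occurs at or before $p$. Thus an edge with label 1 can only be followed
by an edge with label 1.

\medskip
\noindent{\bf Verification of (A3)(a).} Suppose that $F_i,F_j$ act at $x$ and
that the $i$-edge has label 0. By~\eqref{eq:label}, $q\prec p$, and therefore the
$j$-edge has label 1. The move at $p$ changes neither $M_j$ nor the potential up
to $q$, so $q$ remains the first peak of level $j$. The move at $q$ raises the
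potential of level $i$ by 1 at $p$ and by at most 1 elsewhere, so $p$ remains the
first peak of level $i$. Hence $F_iF_j$ and $F_jF_i$ both add 1 at $p$ and at
$q$.

\medskip
\noindent{\bf Verification of (A4)(a).} Suppose that $F_i,F_j$ act at $x$ and
that both edges have label 1. The statement is symmetric in $i,j$, so let
$p\prec q$. By~\eqref{eq:label} for the $j$-edge, level $i$ has a peak after $q$;
let $r$ be the first such peak. Let $s$ be the first site of level $j$ after $p$
with $\sigma(s)\ge M_j-1$. Then
\[
p\prec s\preceq q\prec r,
\]
and none of these sites is a left end. The table shows the total change of
$\sigma$ in one level, computed from~\eqref{eq:rule}, after 1 has been added to
$x$ at each listed site (twice at $q$ if $s=q$ and both are listed).
\begin{center}\small
\begin{tabular}{c|c|l|c}
sites & level & change of $\sigma$ & first peak\\ \hline
$p$ & $j$ & 0 before $p$; \ $+1$ after $p$ & $q$\\
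$p,q$ & $j$ & 0 before $p$ and at $q$; \ $+1$ on $(p,q)$; \ $-1$ after $q$ & $s$\\
$p,q,s$ & $i$ & 0 before $p$ and after $q$; \ negative on $[p,q)$ & $r$\\ \hline
$q$ & $i$ & 0 before $q$; \ $+1$ after $q$ & $r$\\
$q,r$ & $i$ & 0 before $q$ and at $r$; \ $+1$ on $(q,r)$; \ $-1$ after $r$ & $p$\\
$q,r,p$ & $j$ & 0 before $p$ and at $q$; \ $+1$ on $(p,q)$; \ $\le0$ after $q$ & $s$
\end{tabular}
\end{center}
The last column follows from the choice of $s$ and from the fact that $x$ has no
peak of level $j$ before $q$, and no peak of level $i$ before $p$ or in $(q,r)$.
(The maximum in the indicated level exceeds that of $x$ by 1 in the first and
fourth rows, and equals that of $x$ in the others.) Thus $F_iF_j^2F_i$ adds 1
successively at $p,q,s,r$, and $F_jF_i^2F_j$ does so at $q,r,p,s$. The results
coincide.

\medskip
\noindent{\bf Verification of (A3)(b) and (A4)(b).} Subtract from $\sigma$, in
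each level, its value at the right end. The resulting function $\sigma^*$ has
the same peaks, and its maximum on level $i$ is $t_i$. By~\eqref{eq:rule},
subtracting 1 from $x$ at an inner site changes $\sigma^*$ by $-1$ at that site,
by $-2$ before it in the same level, by $+1$ before it in the neighboring levels,
and by 0 elsewhere. This is the mirror image of~\eqref{eq:rule}. So the two
preceding arguments, read from right to left with $\sigma^*,\Psi,t$ in place of
$\sigma,\Phi,h$, prove parts (a) for the reversed graph. These are parts (b) for
$\Kscr(\bfc)$.

\medskip
\noindent{\bf The source.} The graph is finite, and it is acyclic since each move
increases the sum of entries. Let $x$ have zero indegree. We show by induction on
$i$ that $x_{i,m}=x_{i+1,m+1}$ for $1\le m\le i$. The equalities for level $i-1$
(there are none if $i=1$) and the border values give
$\epsilon(2)=\ldots=\epsilon(i+1)=0$ in level $i$. Hence
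\[
0=t_i(x)\ge\sigma(i,1)-\sigma(i,i+1)=\delta(1)+\ldots+\delta(i),
\]
and these nonnegative slacks vanish, as required. It follows that
$x_{i,m}=c_1+\ldots+c_{i-m}$, which is the pattern of the zero function. So all
maximal paths begin at this vertex, and in particular $\Kscr(\bfc)$ is connected.
For this pattern $\sigma(i,m)=x_{i+1,1}-x_{i,1}=c_i$ for all $m\ge1$, whence
$h_i=c_i$.
\end{proof}

Now let $K$ be an arbitrary RAN-crystal. Proposition~\ref{pr:start} provides a
zero-indegree vertex $s$; put $c_i:=h_i(s)$. By Theorem~\ref{tm:model} and
Proposition~\ref{pr:unique}, $K$ is isomorphic to $\Kscr(\bfc)$. Since $\bfc$ can
be read off at the source, we have obtained the theorem of Danilov, Karzanov and
Koshevoy.

\begin{theorem}\label{tm:main}
Each graph $\Kscr(\bfc)$ of the crossing model is a regular $A_n$-crystal, and
each regular $A_n$-crystal is isomorphic to $\Kscr(\bfc)$ for exactly one
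$\bfc\in\Zset_+^n$. In particular, every regular $A_n$-crystal is finite and has
a source.
\end{theorem}

\noindent{\bf Remark.} The link with representations is supplied, as
in~\cite{DKK}, by a result of Stembridge~\cite{Ste}: the crystal graph of the
irreducible $U_q(sl_{n+1})$-module with highest weight $\sum_ic_i\omega_i$, where
the $\omega_i$ are the fundamental weights, obeys the axioms and has a source at
which $h_i=c_i$. By Theorem~\ref{tm:main}, this graph is $\Kscr(\bfc)$.
Stembridge's result is not used in any of the proofs above.

\end{document}
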